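\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title[A short proof of a criterion for correct solvability]
{A short proof of the criterion for correct solvability in $L_p(\mathbb R)$ of a general Sturm--Liouville equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
$$-(r(x)y'(x))'+q(x)y(x)=f(x),\quad x\in\R,$$
with $f\in L_p(\R)$, $p\in(1,\infty)$, where $r>0$, $q\ge0$, and $1/r$, $q$ are locally integrable. Chernyavskaya and Shuster characterized its correct solvability in $L_p(\R)$ by the finiteness of a constant built from $r$ and $q$. We give a short, self-contained proof of their theorem. Its main point is that the equation is correctly solvable exactly when its Green function satisfies $\sup_{x,t}|x-t|\,G(x,t)<\infty$.
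\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equation
\begin{equation}\label{eq}
-(r(x)y'(x))'+q(x)y(x)=f(x),\quad x\in\R.
\end{equation}
Throughout, $f\in L_p:=L_p(\R)$, $p\in(1,\infty)$, $p'=p/(p-1)$, and
\begin{equation}\label{rq}
r>0,\quad q\ge0,\quad 1/r\in L_1^{\loc}(\R),\quad q\in L_1^{\loc}(\R).
\end{equation}
A function $y$ is a solution if $y$ and $ry'$ are locally absolutely continuous and \eqref{eq} holds almost everywhere. The equation is called correctly solvable in $L_p$ if
\begin{enumerate}
\item[I)] each $f\in L_p$ gives rise to exactly one solution $y\in L_p$;
\item[II)] this solution obeys $\|y\|_p\le c(p)\|f\|_p$, with $c(p)$ independent of $f$.
\end{enumerate}
Equivalently, the maximal operator $\mathcal L_py=-(ry')'+qy$ in $L_p$ has a bounded inverse. The least possible $c(p)$ is then $\|\mathcal L_p^{-1}\|$.

Chernyavskaya and Shuster found a criterion for I)--II), first for $r\equiv1$ in \cite{CS02} and then for general $r$ in \cite{CS08}. Our aim is a simpler proof of the latter result, which is Theorem~\ref{main} below. The proof in \cite{CS08} builds on \cite{CS99} and uses three tools: the criterion for the two-weight Hardy inequality (see \cite{Mu}), the Davies--Harrell representation \cite{DH}, and Otelbaev's coverings of the line (see \cite{MO}). It introduces different auxiliary operators for $p\le2$ and for $p>2$. Variants of the criterion appear in \cite[Theorem 2.22]{CS09} and \cite[Theorem 3.12]{CS22}. As those papers explain, their proofs follow the same scheme.

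We pass instead through one elementary quantity, $M=\sup|x-t|\,G(x,t)$. A single integration by parts shows that $M$ controls $\mathcal L_p^{-1}$ for every $p$. What remains is a comparison of two numbers in which $p$ plays no part. We begin with a necessary condition.

\begin{lem}\label{nec}
If \eqref{eq} is correctly solvable in $L_p$, then
\begin{equation}\label{N}
\int_Jq(t)\,dt>0\quad\text{or}\quad\int_J\frac{dt}{r(t)}<\infty\qquad\text{for each half-line } J\subset\R.
\end{equation}
\end{lem}

This condition is enough to construct the Green function.

\begin{lem}\label{fss}
If \eqref{N} holds, the equation $(rz')'=qz$ has solutions $u,v$ with
\begin{gather}
u>0,\quad v>0,\quad ru'\le0\le rv',\quad r(v'u-u'v)=1\quad\text{on }\R,\label{uv}\\
\lim_{x\to+\infty}\frac{u(x)}{v(x)}=\lim_{x\to-\infty}\frac{v(x)}{u(x)}=0.\label{lim}
\end{gather}
\end{lem}

Fix such a pair and put $G(x,t)=v(\min\{x,t\})\,u(\max\{x,t\})$,
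\begin{gather}
(Gf)(x)=u(x)\int_{-\infty}^xv(t)f(t)\,dt+v(x)\int_x^\infty u(t)f(t)\,dt,\label{G}\\
M=\sup_{x,t\in\R}|x-t|\,G(x,t)=\sup_{a<b}\,(b-a)\,v(a)u(b).\label{M}
\end{gather}

\begin{thm}\label{thmM}
Assume \eqref{N}. Equation \eqref{eq} is correctly solvable in $L_p$ if and only if $M<\infty$, and in that case
$$M\le\|\mathcal L_p^{-1}\|\le2pp'M.$$
\end{thm}

To express $M$ through the coefficients, we use the condition
\begin{equation}\label{inf}
\lim_{|d|\to\infty}\int_{x-d}^x\frac{dt}{r(t)}\cdot\int_{x-d}^xq(t)\,dt=\infty\quad\text{for all }x\in\R.
\end{equation}
It prevents $q$ from vanishing almost everywhere on a half-line, so it implies \eqref{N}.

\begin{lem}\label{aux}
Assume \eqref{inf}. For each $x\in\R$ there are unique positive numbers $d_1(x)$, $d_2(x)$ such that
\begin{equation}\label{d12}
\int_{x-d_1(x)}^x\frac{dt}{r}\cdot\int_{x-d_1(x)}^xq\,dt=1,\qquad
\int_x^{x+d_2(x)}\frac{dt}{r}\cdot\int_x^{x+d_2(x)}q\,dt=1.
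\end{equation}
With the notation
$$\varphi(x)=\int_{x-d_1(x)}^x\frac{dt}{r},\qquad\psi(x)=\int_x^{x+d_2(x)}\frac{dt}{r},\qquad h=\frac{\varphi\psi}{\varphi+\psi},$$
there is also a unique positive number $d(x)$ such that
\begin{equation}\label{d}
\int_{x-d(x)}^{x+d(x)}\frac{dt}{r(t)h(t)}=1.
\end{equation}
\end{lem}

\begin{thm}\label{thmB}
Assume \eqref{inf} and put $B=\sup_{x\in\R}h(x)d(x)$. Then
$$e^{-2}B\le M\le21B.$$
\end{thm}

The criterion follows at once from these statements.

\begin{thm}[{Chernyavskaya and Shuster \cite[Theorem 1.8]{CS08}}]\label{main}
Let \eqref{rq} hold and let $p\in(1,\infty)$.
\begin{enumerate}
\item[a)] Assume that
\begin{equation}\label{r}
\int_{-\infty}^0\frac{dt}{r(t)}=\int_0^\infty\frac{dt}{r(t)}=\infty.
\end{equation}
Then \eqref{eq} is correctly solvable in $L_p$ if and only if
\begin{equation}\label{q}
\int_{-\infty}^xq(t)\,dt>0,\quad\int_x^\infty q(t)\,dt>0\quad\text{for all }x\in\R
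\end{equation}
and $B<\infty$.
\item[b)] Assume \eqref{inf} instead of \eqref{r}. Then \eqref{eq} is correctly solvable in $L_p$ if and only if $B<\infty$.
\item[c)] Correct solvability in $L_p$ holds either for every $p\in(1,\infty)$ or for none.
\end{enumerate}
\end{thm}

\begin{remark}
The lemmas of this note are essentially known, and we reprove them so that nothing has to be imported. Lemma~\ref{nec} is a version of \cite[Theorem 1.1]{CS08}, and the argument for Lemma~\ref{green} is the one used in that paper. Lemmas~\ref{aux} and~\ref{otel}, and Lemma~\ref{fss} under \eqref{q}, are results of \cite{CS99}. Auxiliary functions of this kind originate with Otelbaev (see \cite{MO}). Our construction of $u$ and $v$ is the classical reduction of order (see \cite[Ch.~XI]{Ha}).
\end{remark}

\begin{remark}
We know of no earlier statement of the criterion $M<\infty$, but it has relatives. These include the weak type conditions for Hardy operators \cite{AM} and, for $q=0$ and $p=2$, the capacitary bounds for the principal eigenvalue (see \cite{Ch}). The integration by parts in the proof of Theorem~\ref{thmM} is the device of the classical proof of Hardy's inequality \cite[Theorem 327]{HLP}. In the proof of Theorem~\ref{thmB}, the variable $\ln(v/u)$ comes from \cite{DH,CS99}, and the geometric series is what remains of the covering argument of \cite{CS08}.
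\end{remark}

The facts about $u$, $v$ and $h$ are established in \S2. Lemma~\ref{nec} and the three theorems are proved in \S3. Two illustrations, which the proofs do not use, are given in \S4.

\section{Preliminaries}

From the theory of differential equations we need only that $(rz')'=qz$ has a unique solution on $\R$ with prescribed values of $z$ and $rz'$ at a point. The change of variable $x\mapsto-x$ preserves all our hypotheses and the value of $M$, and it interchanges $u$ with $v$ and $\varphi$ with $\psi$. We refer to it as reflection.

\begin{proof}[Proof of Lemma~\ref{fss}]
Let $z$ be the solution with $z(0)=1$, $(rz')(0)=0$. As long as $z$ stays positive, $(rz')(x)=\int_0^xqz\,dt$ is nonnegative for $x>0$ and nonpositive for $x<0$. Hence $z\ge1$ on $\R$, and $rz'$ is nondecreasing. Consequently,
\begin{equation}\label{z}
(rz')(x)\int_x^b\frac{dt}{rz^2}\le\int_x^b\frac{z'}{z^2}\,dt<\frac1{z(x)},\qquad x<b.
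\end{equation}
If $\int_0^\infty q\,dt>0$, then $(rz')(x)>0$ for some $x$, and \eqref{z} shows that $1/(rz^2)$ is integrable at $+\infty$. Otherwise the same follows from \eqref{N} and $z\ge1$. By reflection, $W=\int_\R dt/(rz^2)$ is finite. Set
$$u(x)=\frac{z(x)}{\sqrt W}\int_x^\infty\frac{dt}{rz^2},\qquad
v(x)=\frac{z(x)}{\sqrt W}\int_{-\infty}^x\frac{dt}{rz^2}.$$
These functions are positive and satisfy \eqref{lim}. Moreover,
$$\sqrt W\,ru'=rz'\int_x^\infty\frac{dt}{rz^2}-\frac1z,\qquad
\sqrt W\,rv'=rz'\int_{-\infty}^x\frac{dt}{rz^2}+\frac1z.$$
This gives $r(v'u-u'v)=1$ and, on differentiating, $(ru')'=qu$ and $(rv')'=qv$. Finally, $ru'\le0$ by \eqref{z}, and $rv'\ge0$ by reflection.
\end{proof}

\begin{lem}\label{green}
Assume \eqref{N} and let $f\in L_p$.
\begin{enumerate}
\item[a)] If $G|f|$ is finite at some point, then $Gf$ is a solution of \eqref{eq}.
\item[b)] If $f$ has compact support and $y\in L_p$ solves \eqref{eq}, then $y=Gf$. In particular, the homogeneous equation has no nonzero solution in $L_p$.
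\end{enumerate}
\end{lem}

\begin{proof}
a) The integrals in \eqref{G} converge absolutely for one $x$, hence for all $x$. We have $r(Gf)'=ru'\int_{-\infty}^xvf\,dt+rv'\int_x^\infty uf\,dt$, and so $(r(Gf)')'=qGf-f$ by \eqref{uv}.

b) By a), $y=Gf+c_1u+c_2v$. To the right of the support of $f$, the function $Gf$ is a constant multiple of $u$. Thus $y/v\to c_2$ at $+\infty$ by \eqref{lim}. Since $v\ge v(0)>0$ on $(0,\infty)$ and $y\in L_p$, we get $c_2=0$. By reflection, $c_1=0$.
\end{proof}

Put $\rho=uv$ and $\sigma=\ln(v/u)$. By \eqref{uv} and \eqref{lim}, $\sigma'=1/(r\rho)$ and $\sigma$ increases from $-\infty$ to $+\infty$.

\begin{lem}\label{otel}
Assume \eqref{inf}. Then $\rho/2\le h\le2\rho$, and therefore
\begin{equation}\label{sig}
\frac{\sigma(b)-\sigma(a)}2\le\int_a^b\frac{dt}{rh}\le2\,(\sigma(b)-\sigma(a)),\qquad a\le b.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemmas~\ref{aux} and~\ref{otel}]
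Consider either product in \eqref{d12} with a variable length $\eta\ge0$ in place of $d_i(x)$. It is continuous in $(x,\eta)$, vanishes at $\eta=0$, is strictly increasing in $\eta$ once it is positive, and tends to infinity with $\eta$. Hence $d_1,d_2$ are well defined. They are measurable, because the sets $\{x:d_i(x)>\eta\}$ are open.

Fix $x$ and write $a=x-d_1(x)$, $\varphi=\varphi(x)$, $P=rv'$. Then $\int_a^xdt/r=\varphi$ and $\int_a^xq\,dt=1/\varphi$. Both $v$ and $P$ are nonnegative and nondecreasing, so integration of $v'=P/r$ and $P'=qv$ over $[a,x]$ yields
$$\varphi P(a)\le v(x)-v(a)\le\varphi P(x),\qquad v(a)\le\varphi P(x)-\varphi P(a)\le v(x).$$
It follows that $\varphi P(x)\le v(x)+\varphi P(a)\le2v(x)$ and $v(x)\le\varphi P(x)+v(a)\le2\varphi P(x)$. Together with reflection, this gives
$$\frac1{2\varphi}\le\frac{rv'}v\le\frac2\varphi,\qquad\frac1{2\psi}\le-\frac{ru'}u\le\frac2\psi.$$
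Adding these and using \eqref{uv}, we obtain $1/(2h)\le1/\rho\le2/h$. This proves Lemma~\ref{otel}. By \eqref{sig}, the integral of $1/(rh)$ over $[x-\eta,x+\eta]$ increases continuously and strictly from $0$ to $\infty$ with $\eta$. Thus \eqref{d} determines $d(x)$.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{nec}]
Suppose that \eqref{N} fails, say for $J=(x_0,\infty)$. Take $f(x)=(1+|x|)^{-1}\in L_p$, and let $y$ be any solution of \eqref{eq}. Passing to the real part, we may take $y$ real. On $J$ we have $(ry')'=-f$, so $ry'\to-\infty$ as $x\to+\infty$. Hence $y'\le-1/r$ for almost all large $x$, and $y\to-\infty$. Thus no solution belongs to $L_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM}] \emph{Necessity.}
Let $f$ be the indicator function of a segment $[a,b]$. By Lemma~\ref{green}\,b), $\mathcal L_p^{-1}f=Gf$. Since $G(x,t)\ge v(a)u(b)$ for $x,t\in[a,b]$, we have $Gf\ge(b-a)v(a)u(b)f$. Hence $M\le\|\mathcal L_p^{-1}\|$.

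\smallskip
\emph{Sufficiency.}
Let $M<\infty$. Fix $t$ and put $\ell=M/\rho(t)$. By the monotonicity of $v$ and \eqref{M}, $v(t-s)\le v(t)\min\{1,\ell/s\}$ for $s>0$. As $\int_0^\infty\min\{1,\ell/s\}^p\,ds=p'\ell$, it follows that
\begin{equation}\label{key}
u(t)\int_{-\infty}^tv(x)^p\,dx\le p'M\,v(t)^{p-1}.
\end{equation}

Let $f\in L_p$ be nonnegative with compact support, and put $F(x)=\int_x^\infty uf\,dt$. The function $F$ is bounded and vanishes for large $x$, so $vF\in L_p$ by \eqref{key}. We write $F(x)^p=p\int_x^\infty F^{p-1}uf\,dt$, change the order of integration, and apply \eqref{key} and H\"older's inequality:
\begin{align*}
\|vF\|_p^p&=p\int_\R F(t)^{p-1}f(t)\,u(t)\int_{-\infty}^tv(x)^p\,dx\,dt\\
&\le pp'M\int_\R(vF)^{p-1}f\,dt\le pp'M\,\|vF\|_p^{p-1}\|f\|_p.
\end{align*}
Thus $\|vF\|_p\le pp'M\|f\|_p$. This bounds the second term of \eqref{G}, and reflection bounds the first. By monotone convergence,
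$$\bigl\|G|f|\bigr\|_p\le2pp'M\|f\|_p\qquad\text{for all }f\in L_p.$$
By Lemma~\ref{green}, $Gf$ solves \eqref{eq} and is the only solution in $L_p$. Hence I)--II) hold with $c(p)=2pp'M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}] \emph{Lower estimate.}
Let $a=x-d(x)$ and $b=x+d(x)$. By \eqref{d} and \eqref{sig}, $\sigma(b)-\sigma(a)\le2$. Therefore
$$h(x)\le2\rho(x)\le2u(a)v(b)=2e^{\sigma(b)-\sigma(a)}v(a)u(b)\le2e^2v(a)u(b).$$
Multiplying by $d(x)=(b-a)/2$, we get $B\le e^2M$.

\smallskip
\emph{Upper estimate.}
Fix any $a<b$, and put $g=v(a)u(b)$ and $\sigma_0=\ln(v(a)/u(b))$. For $x\in[a,b]$, the numbers $\alpha=v(x)/v(a)$ and $\beta=u(x)/u(b)$ are at least $1$. Hence
\begin{equation}\label{grow}
\frac{\rho(x)}g=\alpha\beta\ge\max\Bigl\{\frac\alpha\beta,\frac\beta\alpha\Bigr\}=e^{|\sigma(x)-\sigma_0|}.
\end{equation}
Divide $[a,b]$ into the segments
$$I_k=\{x\in[a,b]:\ k/2\le\sigma(x)-\sigma_0\le(k+1)/2\},\qquad k\in\mathbb Z.$$
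Let $x_k$ be the midpoint of a nonempty $I_k$. By \eqref{sig}, $\int_{I_k}dt/(rh)\le1$, so the length $|I_k|$ is at most $2d(x_k)$. By \eqref{grow} and $\rho\le2h$,
$$g\,|I_k|\le4h(x_k)d(x_k)\,e^{-|\sigma(x_k)-\sigma_0|}\le4B\,e^{-\min\{|k|,|k+1|\}/2}.$$
Summation over $k$ gives $(b-a)g\le8B/(1-e^{-1/2})\le21B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assertion b) follows from Theorems~\ref{thmM} and~\ref{thmB}.

Under \eqref{r}, conditions \eqref{N} and \eqref{q} coincide, so \eqref{q} is necessary by Lemma~\ref{nec}. Conditions \eqref{r} and \eqref{q} together imply \eqref{inf}. Thus $B$ is defined, and a) follows from b).

As for c), if \eqref{N} fails, Lemma~\ref{nec} excludes every $p$. If \eqref{N} holds, correct solvability is equivalent to the condition $M<\infty$, which does not involve $p$.
\end{proof}

\section{Additional assertions and examples}

Theorem~\ref{thmM} can be applied without computing $h$ and $d$. Here is a known result obtained in this way (see \cite[Theorem 4.1]{CS08}, where it is credited to Oinarov).

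\begin{thm}
If $q\ge q_0$ for a constant $q_0>0$, then \eqref{eq} is correctly solvable in $L_p$ for every $p\in(1,\infty)$.
\end{thm}

\begin{proof}
Condition \eqref{N} holds. For $a<b$, relations \eqref{uv} give
$$1\ge u(b)\,(rv')(b)\ge u(b)\int_a^bqv\,dt\ge q_0(b-a)v(a)u(b).$$
Hence $M\le1/q_0$.
\end{proof}

The next example shows that the factor $pp'$ in Theorem~\ref{thmM} has the right order, both as $p\to1$ and as $p\to\infty$.

\begin{example}
Let $r(x)=(1+|x|)^2$ and $q=0$. We can take $u,v$ with $v(x)=u(-x)$ and
$$\sqrt2\,u(x)=\frac1{1+x},\qquad\sqrt2\,v(x)=2-\frac1{1+x}\qquad\text{for }x\ge0.$$
The quantity $(b-a)v(a)u(b)$ is at most $1$ if $ab\ge0$, and at most $1/2$ if $a<0<b$. Thus $M\le1$, and $\mathcal L_p^{-1}=G$.

For $\gamma>1/p$, let $f(x)=(1+x)^{-\gamma}$ for $x>0$ and $f(x)=0$ otherwise. The second term of \eqref{G} shows that $Gf\ge f/(2\gamma)$, whence $\|G\|_{p\to p}\ge p/2$. The kernel is symmetric, so also $\|G\|_{p\to p}=\|G\|_{p'\to p'}\ge p'/2$. Since $p+p'=pp'$, we conclude that $\|\mathcal L_p^{-1}\|\ge pp'M/4$.
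\end{example}

\end{document}
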